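\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\sgn}{\operatorname{sign}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\title{\textbf{Repeated separatrix crossings in rotation of a slowly deforming body}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A free body that slowly changes its shape overturns when its angular momentum, seen from the body, crosses a separatrix of the Euler--Poinsot problem. Bao and Neishtadt found the probabilities of the outcomes of one crossing. We treat any finite number of crossings. We prove an explicit asymptotic recursion for the outcomes and for the jumps of the adiabatic invariant, with the internal angular momentum taken into account. Under a non-resonance condition, satisfied by generic deformations, the crossings are asymptotically independent. For periodic deformations we obtain a different limit law, and in a symmetric case we calculate the failure of independence explicitly.
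\end{abstract}

\section*{Introduction}
A body whose parts move slowly relative to one another is a standard model of a deformable planet \cite{MM,GT}. Its rotation is a perturbed Euler--Poinsot motion, which can be driven across a separatrix. Bao and Neishtadt \cite{BN} calculated the probabilities of capture into different domains at one such crossing. A deformation that is not monotone produces several crossings, and the final state then depends on their joint distribution. The question of when consecutive crossings are statistically independent is posed as open in \cite[Sect.~2.4, Remark~7]{N17}. Correlations between crossings are known to occur in other systems \cite{CS,BC}.

We find the joint distribution for the deforming body. Theorem~\ref{t1} gives the outcome of each crossing and the jump of the adiabatic invariant along an individual trajectory. Theorem~\ref{t2} proves independence of any finite number of crossings under an explicit generic condition; for one crossing it gives the probabilities of \cite{BN}. Theorem~\ref{t3} gives the limit law for periodic deformations. It shows that the body can forget its direction of rotation after one period and partly recover it after two.

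\section{Equations of motion}
Let $A>B>C$ be the principal central moments of inertia, $\hat I=\operatorname{diag}(A,B,C)$, and let $\vec G$ be the angular momentum in the principal axes. It obeys Liouville's equation (see \cite{MM,BN})
\[
\dot{\vec G}+\bigl(\hat I^{-1}(\tau)\vec G-\eps\vec f(\tau)\bigr)\times\vec G=0,\qquad \tau=\eps t .
\]
Here $\eps\hat I\vec f$ is the angular momentum of the motion relative to these axes. We assume that $\hat I$ and $\vec f=(f_1,f_2,f_3)$ are of class $C^\infty$. The length $G=|\vec G|$ is conserved. Put $\vec n=\vec G/G=(x,y,z)$ and
\[
\alpha=G\Bigl(\frac1B-\frac1A\Bigr),\qquad \gamma=G\Bigl(\frac1C-\frac1B\Bigr),\qquad \lambda=\sqrt{\alpha\gamma}.
\]
Then
\begin{equation}\label{eq}
\begin{aligned}
\dot x&=\gamma yz+\eps(f_2z-f_3y),\\
\dot y&=-(\alpha+\gamma)xz+\eps(f_3x-f_1z),\\
\dot z&=\alpha xy+\eps(f_1y-f_2x).
\end{aligned}
\end{equation}
This is the Hamiltonian system $\dot{\vec n}=\vec n\times\nabla H$ on the unit sphere, with
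\[
H=E-\eps\vec f\cdot\vec n,\qquad E=\tfrac12(\gamma z^2-\alpha x^2).
\]
Adiabatic chaos in the case $\vec f\equiv0$ is discussed in \cite{BM}.

\section{Unperturbed motion}
Let $\eps=0$ and fix $\tau$. The separatrices $E=0$ join the saddles $(0,\pm1,0)$ and cut the sphere into two pairs of domains, numbered as in \cite{BN}. The set $E>0$ consists of $D_1$ ($z>0$) and $D_4$ ($z<0$). The set $E<0$ consists of $D_2$ ($x>0$) and $D_3$ ($x<0$). We give $D_1,D_2$ the \emph{sign} $s=1$ and $D_4,D_3$ the sign $s=-1$. Each of $D_2,D_3$ has area $S=4\arctan\sqrt{\alpha/\gamma}$.

We call the circle $y=0$ the equator. It cuts each periodic orbit into two \emph{half-turns}. Denote by $\cA(h,\tau)$ one quarter of the area of the set $E<h$. This is the action variable, up to a constant factor. Its derivatives are
\begin{equation}\label{TTheta}
T(h,\tau)=\partial_h\cA=\int dt,\qquad
\Theta(h,\tau)=\partial_\tau\cA=-\int\partial_\tau E\,dt ,
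\end{equation}
where the integrals are taken over any half-turn with $E=h$. Since $\cA(0,\tau)=S/2$, we have
\begin{equation}\label{Theta}
\Theta(\tau):=\Theta(0,\tau)=\frac{S'}2=\frac{\lambda}{\alpha+\gamma}\Bigl(\frac{\alpha'}\alpha-\frac{\gamma'}\gamma\Bigr).
\end{equation}

An orbit with $h>0$ projects onto the ellipse $(\alpha+\gamma)x^2+\gamma y^2=\gamma-2h$. The angular parameter $\phi$ of this ellipse satisfies $\dot\phi=-\sqrt{\gamma(\alpha+\gamma)}\,z$. Hence
\begin{equation}\label{T}
T=\int_0^\pi\bigl[\gamma(\alpha+2h)\cos^2\phi+2h(\alpha+\gamma)\sin^2\phi\bigr]^{-1/2}d\phi .
\end{equation}
For $h<0$ one exchanges $\alpha$ with $\gamma$ and $x$ with $z$, and replaces $h$ by $|h|$. In particular, $h\,\partial_hT<0$. The equation for $\phi$ also gives the time average of $\vec f\cdot\vec n$ over an orbit:
\begin{equation}\label{F}
T\langle\vec f\cdot\vec n\rangle=sF(\tau),\qquad
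F=\begin{cases}\pi f_3/\sqrt{\gamma(\alpha+\gamma)}&\text{in }D_1,D_4,\\[2pt]
\pi f_1/\sqrt{\alpha(\alpha+\gamma)}&\text{in }D_2,D_3.\end{cases}
\end{equation}

The integral (\ref{T}) is a complete elliptic integral of the first kind with squared complementary modulus $q=2h(\alpha+\gamma)/(\gamma(\alpha+2h))$. Its classical expansion reads $\sqrt{\gamma(\alpha+2h)}\,T=P(q)\ln(16/q)+Q(q)$, where $P,Q$ are analytic at $0$, $P(0)=1$ and $Q(0)=0$. Write $L(h)=|\ln|h||$. For small $h$ of either sign we obtain
\begin{equation}\label{Tas}
T=\frac1\lambda\ln\frac{8\lambda^2}{(\alpha+\gamma)|h|}+R(h,\tau),\qquad \partial_hR=O(L),
\end{equation}
with $R$ continuous at $h=0$. We also obtain $\partial_\tau T,\ \partial_\tau^2T=O(L)$. Thus $\Theta(h,\tau)$ and $\partial_\tau\Theta(h,\tau)$ are continuous, and
\begin{equation}\label{Thas}
\partial_h\Theta=O(L),\qquad \partial_\tau\Theta=O(1).
\end{equation}

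Let $\Omega(a,\tau)$ be the value of $1/T$ on the level $\cA=a$. The derivative $\partial_a\Omega=-T^{-3}\partial_hT$ has the sign of $h$. The phase $\psi \bmod 2$ conjugate to $\cA$ is defined by $\dot\psi=\Omega$, with $\psi=0$ at the point of the orbit where $y=0$, $xz<0$. At the other point of the orbit on the equator, $\psi=1$.

\section{Improved adiabatic approximation}\label{outer}
Now let $\eps>0$, and consider motion at a fixed positive distance from the separatrices and the stable equilibria. In the variables $\cA=\cA(E,\tau)$ and $\psi$ the Hamiltonian is
\[
E(\cA,\tau)+\eps H_1,\qquad H_1=W-\vec f\cdot\vec n .
\]
The term $W$ is due to the dependence of the variables on $\tau$. It satisfies $\partial_\psi W=-\partial_\tau\cA$ and $\partial_{\cA}W=\partial_\tau\psi$, where the $\tau$-derivatives are taken at fixed $\vec n$. The reflection $y\mapsto-y$ sends $(\cA,\psi)$ to $(\cA,-\psi)$ for every $\tau$, so $W$ can be chosen odd in $\psi$. Then $\langle W\rangle=0$, and $W=0$ on the equator. By (\ref{F}), the improved adiabatic invariant is
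\begin{equation}\label{J}
J=\cA+\eps T(H_1-\langle H_1\rangle)=\cA(E,\tau)+\eps T(W-\vec f\cdot\vec n)+\eps sF .
\end{equation}

Two steps of canonical averaging (see \cite[Sect.~6.4]{AKN}) give variables $\bar J=J+O(\eps^2)$, $\bar\psi=\psi+O(\eps)$ in which the Hamiltonian is
\[
E(\bar J,\tau)+\eps\langle H_1\rangle+\eps^2H_2(\bar J,\tau)+O(\eps^3),
\]
with a smooth remainder. The first two terms add up to $E(\bar J-\eps sF,\tau)+O(\eps^2)$. Therefore, on time intervals of length $O(1/\eps)$,
\begin{equation}\label{avg}
J=\text{const}+O(\eps^2),\qquad
\Delta\psi=\frac1\eps\int\Omega\bigl(J-\eps sF(\tau),\tau\bigr)\,d\tau+O(\eps).
\end{equation}
On the equator, (\ref{J}) becomes
\begin{equation}\label{Jeq}
\cA(H,\tau)=J-\eps sF(\tau)+O(\eps^2).
\end{equation}

\section{Separatrix crossings}
\subsection{Crossing times and phases in adiabatic approximation}
We follow the motion for $0\le\tau\le K$. Let $\Lambda$ be a compact interval such that, for each $a\in\Lambda$, the equation $S(\tau)=2a$ has exactly $N$ roots in $[0,K]$, and
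\[
0<\tau_1(a)<\dots<\tau_N(a)<K,\qquad \Theta(\tau_j)\ne0 .
\]
The same then holds in a neighbourhood of $\Lambda$, and the estimates below are uniform for $a$ close to $\Lambda$. Initial points are taken in the annulus $\mathcal U$ given by $\cA(E,0)\in\Lambda$ in one of the domains. The sign of this domain is $s_0$.

Put $\tau_0=0$ and $\tau_{N+1}=K$. On the interval $(\tau_j,\tau_{j+1})$ the level $\cA=a$ lies in $D_1\cup D_4$ if $2a>S$, and in $D_2\cup D_3$ if $2a<S$. Let $F_j$ be the corresponding function (\ref{F}). For $0\le j<N$ put
\begin{equation}\label{Phi}
\Phi_j(a)=\int_{\tau_j}^{\tau_{j+1}}\Omega(a,\tau)\,d\tau,\qquad
\Psi_j(a)=\int_{\tau_j}^{\tau_{j+1}}F_j\,\partial_a\Omega\,d\tau .
\end{equation}

Near $(h,\tau)=(0,\tau_j)$ the equation $\cA(h,\tau)=a$ defines $\tau=\hat\tau(h,a)$. Put $\vartheta(h,a)=\Theta(h,\hat\tau(h,a))$. Then $\partial_a\hat\tau=1/\vartheta$ and $\partial_h\hat\tau=-T/\vartheta$. So (\ref{Thas}) gives $\partial_a\vartheta=O(1)$ and $\partial_h\vartheta=O(L)$. Define
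\begin{equation}\label{N}
\cN_j(h,a)=\int_0^h\frac{dh'}{\vartheta(h',a)}=\int_{\hat\tau(h,a)}^{\tau_j(a)}\Omega(a,\tau)\,d\tau .
\end{equation}
In the adiabatic approximation, $\cN_j/\eps$ is the number of half-turns that remain before the crossing. We have $\partial_a\cN_j=O(|h|)$. For fixed $\tau$ near $\tau_j$, the energy of the level $\cA=a$ has $a$-derivative $1/T$. Hence
\begin{equation}\label{end}
\frac{\partial}{\partial a}\int_\tau^{\tau_j(a)}\Omega(a,\tau')\,d\tau'
=\frac1{T\vartheta}+O(|h|)=O\Bigl(\frac1{|\ln|\tau-\tau_j||}\Bigr).
\end{equation}
Split off the two ends of the integral $\Phi_j$ and let their lengths tend to zero. By (\ref{end}), $\Phi_j\in C^1$ and
\begin{equation}\label{dPhi}
\Phi_j'=\int_{\tau_j}^{\tau_{j+1}}\partial_a\Omega\,d\tau .
\end{equation}
The integrand has constant sign. So this integral and $\Psi_j$ converge absolutely, uniformly in $a$. Moreover, $\Phi_j'\ne0$, and the sign of $\Phi_j'$ alternates with $j$.

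\subsection{Half-turns near separatrices}
Let $t_k$ be the successive moments at which a solution of (\ref{eq}) meets the equator, numbered so that $(-1)^kxz<0$ at $t_k$. Put
\[
\sigma_k=\eps t_k,\qquad h_k=H|_{t=t_k},\qquad a_k=\cA(h_k,\sigma_k),
\]
\begin{equation}\label{ek}
e_k=h_k-\tfrac12\eps\Theta(\sigma_k)+(-1)^k\eps f_2(\sigma_k),\qquad L_k=L(e_k).
\end{equation}
The next lemma says that the perturbed half-turn behaves like an unperturbed one with energy $e_k$.

\begin{lemma}\label{l1}
There is $h_*>0$ with the following property. Fix $\eta_1>0$. If $\eps$ is small and $\eta_1\eps\le|e_k|\le h_*$, then $t_{k+1}$ exists and
\begin{equation}\label{step}
\begin{aligned}
h_{k+1}-h_k&=-\eps\Theta(e_k,\sigma_k)+O(\eps^2L_k^2),\\
\sigma_{k+1}-\sigma_k&=\eps T(e_k,\sigma_k)+O(\eps^2L_k^2),
\end{aligned}
\end{equation}
with constants depending on $\eta_1$. Exactly one of $x,z$ has opposite signs at $t_k$ and $t_{k+1}$. It is $x$ if $e_k>0$, and $z$ if $e_k<0$.
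\end{lemma}

\begin{proof}
Rotation of $\vec n$ and $\vec f$ by $\pi$ about the third axis reduces odd $k$ to even $k$. So we consider the hemisphere $y\ge0$, and write $e=e_k$, $L=L_k$. Note that $\eps=O(|e|)$. Put
\[
u=\sqrt\gamma\,z+\sqrt\alpha\,x,\qquad v=\sqrt\gamma\,z-\sqrt\alpha\,x,\qquad \mu=\frac{\alpha+\gamma}{4\lambda}.
\]
Then $E=uv/2$, and the equation of the sphere is
\begin{equation}\label{sph}
\lambda(1-y^2)=\mu(u^2+v^2)+\frac{\alpha-\gamma}{2\lambda}\,uv .
\end{equation}
From (\ref{eq}) and (\ref{Theta}) we get $\dot y=\mu(v^2-u^2)+O(\eps)$ and
\[
\dot u=\lambda yu+\eps(b_uy+c_uv)+O(\eps|u|),\qquad
\dot v=-\lambda yv+\eps(b_vy+c_vu)+O(\eps|v|),
\]
where
\begin{gather*}
b_u=\sqrt\gamma f_1-\sqrt\alpha f_3,\qquad b_v=\sqrt\gamma f_1+\sqrt\alpha f_3,\\
c_u=\mu(2f_2-\Theta),\qquad c_v=-\mu(2f_2+\Theta).
\end{gather*}
Using (\ref{sph}), we find
\[
\frac d{dt}\frac v{1+y}=-\frac{\lambda v}{1+y}+O(|u|+\eps),\qquad
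\frac d{dt}\frac u{1+y}=\frac{\lambda u}{1+y}+O(|v|+\eps).
\]
Therefore the functions
\[
U=u+\frac\eps\lambda\Bigl(b_u+\frac{c_uv}{1+y}\Bigr),\qquad
V=v-\frac\eps\lambda\Bigl(b_v+\frac{c_vu}{1+y}\Bigr)
\]
satisfy, in the whole hemisphere,
\begin{equation}\label{UV}
\dot U=\lambda yU+O(\eps|U|+\eps^2),\qquad \dot V=-\lambda yV+O(\eps|V|+\eps^2).
\end{equation}

Put $w=UV/2$. At $t_k$ we have $y=0$, $u=O(|e|)$ and $\mu v^2=\lambda+O(|e|)$. Also $b_uv-b_vu=-2\lambda(f_1x+f_3z)$. Hence
\[
w(t_k)=h_k+\frac{\eps}{2\lambda}(c_uv^2-c_vu^2)+O(\eps^2)=e\,(1+O(\eps)).
\]
By (\ref{UV}), $\dot w=O(\eps|w|+\eps|e|)$. Gronwall's inequality gives
\begin{equation}\label{w}
w(t)=e\,\bigl(1+O(\eps(1+t-t_k))\bigr)
\end{equation}
as long as $y\ge0$ and $t-t_k=O(L)$.

We compare the solution with the unperturbed half-turn that has $\tau=\sigma_k$, $E=e$ and starts on the same quarter of the equator. The starting points are $O(\eps)$ apart. Fix a small $d>0$ such that $y>1/2$ in the box $|u|,|v|\le2d$, and take $h_*$ small compared with $d^2$. The unperturbed solution reaches $|v|=d$ transversally in bounded time. So the perturbed one reaches $|V|=d$, and up to that moment the positions and the travel times differ by $O(\eps)$.

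In the box $|U|,|V|\le d$, estimate (\ref{w}) gives $|U|,|V|\ge|e|/d$. Then (\ref{UV}) yields
\[
\frac d{dt}\ln|U|=\lambda y+O(\eps),\qquad \frac d{dt}\ln|V|=-\lambda y+O(\eps).
\]
Thus the solution leaves the box through $|U|=d$ after a time $O(L)$, which is within the range of (\ref{w}). Take $\ln|U|$ as the independent variable. It runs from $\ln(2|e|/d)+O(\eps)$ to $\ln d$. Along the way $V=2e/U+O(\eps L)$ and $\tau=\sigma_k+O(\eps L)$. On the unperturbed half-turn $v=2e/u$, and $u$ has the same sign as $U$. So the points with $U=u$ on the two trajectories are $O(\eps L)$ apart, and $dt/d\ln|U|$ differs from $dt/d\ln|u|$ by $O(\eps L)$.

After leaving the box, the two solutions stay $O(\eps L)$-close, up to a time shift, and reach the equator transversally in bounded time. This proves the rule for the signs. Adding the three parts of the path, we see that the integrals of any smooth function of $(\vec n,\tau)$ along the two half-turns differ by $O(\eps L^2)$. Apply this to the functions $1$ and $\partial_\tau E$. Since $\dot H=\eps\partial_\tau E+O(\eps^2)$, formulas (\ref{TTheta}) give (\ref{step}).
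\end{proof}

\subsection{Outcome of a crossing and jump of adiabatic invariant}
We now sum (\ref{step}) over a window $|\tau-\tau_*|\le\delta$, where $\tau_*=\tau_j(a)$. Summation over turns is the method by which the jump of the adiabatic invariant was found for a single saddle \cite{CET,N86}; the first formula of this kind is due to Timofeev \cite{Tim}. Here the trajectory passes alternately by two saddles whose energies differ by about $2\eps f_2$. This difference is of the same order as the change of energy per half-turn.

In this subsection and the next one, $o(1)$ denotes a quantity whose upper limit in absolute value as $\eps\to0$, taken uniformly over the solutions considered, tends to zero as $\delta\to0$. Constants in $O(\cdot)$ do not depend on $\delta$, while those in $O_\delta(\cdot)$ may. Put $\Theta_*=\Theta(\tau_*)$, $\lambda_*=\lambda(\tau_*)$, $r=f_2(\tau_*)/\Theta_*$ and $\cN=\cN_j$.

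\begin{lemma}\label{l2}
Fix $\eta>0$. Suppose that for an even index $k_-$ we have $\sigma_{k_-}=\tau_*-\delta+O_\delta(\eps)$ and $a_{k_-}=a+O(\eps)$, and that the solution is then in a domain of sign $s$. Put
\[
\nu=k_-+\cN(h_{k_-},a_{k_-})/\eps,\qquad Z=2(\sin\pi r-\cos\pi\nu),
\]
and suppose that $|Z|\ge\eta$. Let $\delta$ be small and $\eps<\eps_1(\delta)$. Then there is a first index $k_+$ with $\sigma_{k_+}\ge\tau_*+\delta$. At $t_{k_+}$ the solution is in the other pair of domains, in the domain of sign $s\sgn Z$, and
\begin{align}
k_++\cN(h_{k_+},a_{k_+})/\eps&=\nu+o(1),\label{phase}\\
(a_{k_+}-a_{k_-})/\eps&=-\frac{\Theta_*}{\lambda_*}\ln|Z|+o(1).\label{jump}
\end{align}
\end{lemma}

\begin{proof}
Put
\[
\zeta_k=\nu-k-\tfrac12+(-1)^kr,\qquad \xi^+=\tfrac12(\nu-\tfrac12+r),\qquad \xi^-=\tfrac12(\nu-\tfrac32-r).
\]
Then
\begin{equation}\label{Z}
\zeta_{2m}=2(\xi^+-m),\qquad \zeta_{2m+1}=2(\xi^--m),\qquad Z=-4\sin\pi\xi^+\sin\pi\xi^- .
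\end{equation}
Hence $|\zeta_k|\ge\eta/(2\pi)$ for all $k$. Take $\eta_1=\eta\min_a|\Theta_*|/(4\pi)$.

\emph{a) One step.} Suppose that $\sigma_k<\tau_*+\delta$ and
\begin{equation}\label{ind}
|e_k|\ge\eta_1\eps,\qquad |a_k-a|\le\sqrt\eps .
\end{equation}
Then $h_k=O(\delta)$, and Lemma~\ref{l1} applies. The points $h_k,h_{k+1},e_k$ lie in an interval of length $O(\eps)$, and the integral of $L(h)$ over it is $O(\eps L_k)$. So $R$, $\Theta$ and $\vartheta$ vary by $O(\eps L_k)$ when $h$ runs over this interval. We have
\[
a_{k+1}-a_k=\int_{\sigma_k}^{\sigma_{k+1}}\Theta(h_{k+1},\tau)\,d\tau-\int_{h_{k+1}}^{h_k}T(h,\sigma_k)\,dh .
\]
By (\ref{step}), the first integral equals $T(e_k,\sigma_k)(h_k-h_{k+1})+O(\eps^2L_k^3)$. With (\ref{Tas}) this gives
\begin{equation}\label{da}
a_{k+1}-a_k=\frac1{\lambda(\sigma_k)}\int_{h_{k+1}}^{h_k}\ln\Bigl|\frac h{e_k}\Bigr|\,dh+O(\eps^2L_k^3).
\end{equation}
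In particular, $a_{k+1}-a_k=O(\eps^2/|e_k|)$. Since $\partial_a\cN=O(|h|)$ and $\vartheta(h_k,a_k)=\Theta(h_k,\sigma_k)$, it follows that
\begin{equation}\label{dN}
\cN(h_{k+1},a_{k+1})-\cN(h_k,a_k)=-\eps+O(\eps^2L_k^2).
\end{equation}

\emph{b) Induction.} Conditions (\ref{ind}) hold at $k_-$. Suppose that they hold at all steps before the $k$th. During these steps the energy changes monotonically, by amounts comparable with $\eps$, and stays $O(\delta)$. Comparison with integrals shows that the sums over these steps satisfy
\[
\sum_l\eps L_l^3=O(\delta|\ln\delta|^3+\eps|\ln\eps|^3)=o(1),\qquad \sum_l\eps/|e_l|=O(|\ln\eps|).
\]
So $a_k-a=O(\eps|\ln\eps|)$, and (\ref{dN}) gives $\cN(h_k,a_k)=\eps(\nu-k+o(1))$. In the window, $\cN(h_k,a_k)=(1+o(1))h_k/\Theta_*$. Using also (\ref{ek}) and the lower bound for $|\zeta_k|$, we get
\begin{equation}\label{he}
h_k=\eps\Theta_*\bigl(\nu-k+o(1)(1+|\nu-k|)\bigr),\qquad e_k=\eps\Theta_*\zeta_k\,(1+o(1)).
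\end{equation}
Thus (\ref{ind}) holds at the $k$th step too. Each step increases $\sigma_k$ by at least $\eps$, so $k_+$ is reached, and (\ref{phase}) follows. Note that $\nu-k_-$ and $k_+-\nu$ tend to $+\infty$ as $\eps\to0$.

\emph{c) Outcome.} The sign of the final domain is that of $x$ if $\Theta_*>0$, and that of $z$ if $\Theta_*<0$. At $t_{k_-}$ this coordinate has sign $-s$, because $xz<0$. By Lemma~\ref{l1} and (\ref{he}), in both cases it changes sign exactly at the steps with $\zeta_k>0$. By (\ref{Z}) there are $\lfloor\xi^+\rfloor+\lfloor\xi^-\rfloor+2-k_-$ such steps. So the final sign is $-s\sgn(\sin\pi\xi^+\sin\pi\xi^-)=s\sgn Z$.

\emph{d) Jump.} Shift the numbering by an even integer so that $0\le\nu<2$, and fix a large integer $M$. Consider first the steps outside the block $-2M\le k\le2M+1$. For them $|e_k|$ is comparable with $\eps|k|$. By (\ref{Thas}), (\ref{ek}) and (\ref{step}),
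\begin{align*}
h_k-h_{k+1}&=\eps\Theta(\sigma_k)+O(\eps|e_k|L_k^2),\\
\tfrac12(h_k+h_{k+1})-e_k&=-(-1)^k\eps f_2(\sigma_k)+O(\eps|e_k|L_k^2).
\end{align*}
Expanding the logarithm in (\ref{da}) at $h=e_k$, we obtain
\[
a_{k+1}-a_k=-(-1)^k\frac{\eps^2}{e_k}\,\frac{f_2\Theta}{\lambda}\Big|_{\tau=\sigma_k}+O\Bigl(\frac{\eps^3}{e_k^2}+\eps^2L_k^3\Bigr).
\]
The leading terms of two consecutive steps cancel up to $O(\eps^3/e_k^2)$, and an unpaired term is $O(\eps/M)$. So these steps contribute $\eps\,(O(1/M)+o(1))$ in total.

By (\ref{da}), (\ref{he}) and (\ref{Z}), the block contributes $\eps\Theta_*/\lambda_*$ times
\[
\int_{\nu-2M-2}^{\nu+2M}\ln|\xi|\,d\xi-\sum_{m=-M}^M\ln|4(\xi^+-m)(\xi^--m)|+o(1).
\]
The integral equals $(4M+2)\ln2M-4M+O(1/M)$. Euler's product for the sine gives
\[
\prod_{m=-M}^M|\xi^\pm-m|=\frac{(M!)^2}{\pi}\,|\sin\pi\xi^\pm|\,(1+O(1/M)).
\]
By Stirling's formula, the sum equals $(4M+2)\ln2M-4M+\ln|Z|+O(1/M)$. Since $M$ is arbitrary, (\ref{jump}) follows.
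\end{proof}

\subsection{Sequence of crossings}
Take an initial point in $\mathcal U$. Let $a$ and $\nu_0$ be the values of $J$ and $\psi$ at this point at $\tau=0$. Put
\[
r_j=\frac{f_2(\tau_j)}{\Theta(\tau_j)},\qquad \kappa_j=\frac{\Theta(\tau_j)}{\lambda(\tau_j)},\qquad \theta_j=\frac{\Phi_j(a)}{\eps}\bmod2 .
\]
Starting from $\nu_0$, $s_0$ and $Y_0=0$, define for $j=1,\dots,N$
\begin{equation}\label{rec}
\begin{aligned}
\nu_j&=\nu_{j-1}+\theta_{j-1}+\Phi_{j-1}'Y_{j-1}-s_{j-1}\Psi_{j-1}\pmod 2,\\
Z_j&=2(\sin\pi r_j-\cos\pi\nu_j),\\
s_j&=s_{j-1}\sgn Z_j,\\
Y_j&=Y_{j-1}-\kappa_j\ln|Z_j|+s_jF_j(\tau_j)-s_{j-1}F_{j-1}(\tau_j).
\end{aligned}
\end{equation}
For the exact solution at $\tau=(\tau_j+\tau_{j+1})/2$, let $\hat s_j$ be the sign of its domain, and let $\hat Y_j=(J-a)/\eps$.

\begin{theorem}\label{t1}
Fix $\eta>0$ and consider the initial points in $\mathcal U$ for which $|Z_j|\ge\eta$, $j=1,\dots,N$. For small $\eps$ we have $\hat s_j=s_j$ for all $j$, and $\hat Y_j-Y_j\to0$ as $\eps\to0$, uniformly over these points.
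\end{theorem}

\begin{proof}
The $Y_j$ are bounded by a constant depending on $\eta$. Let $\tilde\nu_j$ be the number $\nu$ of Lemma~\ref{l2} for the $j$th window, and let $\tilde Y_j$ be the value of $(J-a)/\eps$ at the exit from it. Put $\tilde\nu_0=\nu_0$ and $\tilde Y_0=0$. We prove by induction that the solution leaves the $j$th window with sign $s_j$, that $\tilde\nu_j=\nu_j+o(1)\bmod2$, and that $\tilde Y_j=Y_j+o(1)$.

Assume this for $j$. Let $k_+$ be the exit index of window $j$, and let $k_-$ be the first even index with $\sigma_{k_-}\ge\tau_{j+1}-\delta$. Between them Section~\ref{outer} applies, with constants depending on $\delta$. By (\ref{avg}) and (\ref{Jeq}),
\begin{gather}
a_k=a+\eps\bigl(\tilde Y_j-s_jF_j(\sigma_k)\bigr)+O_\delta(\eps^2),\qquad k_+\le k\le k_-,\label{ak}\\
k_--k_+=\int_{\sigma_{k_+}}^{\sigma_{k_-}}\Bigl[\frac{\Omega(a,\tau)}\eps+(\tilde Y_j-s_jF_j)\,\partial_a\Omega\Bigr]d\tau+O_\delta(\eps).\notag
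\end{gather}
By (\ref{phase}),
\[
\tilde\nu_{j+1}-\tilde\nu_j=k_--k_++\frac{\cN_{j+1}(h_{k_-},a_{k_-})-\cN_j(h_{k_+},a_{k_+})}\eps+o(1).
\]
For $j=0$ one replaces $(k_+,\sigma_{k_+})$ by $(\nu_0,0)$ and omits $\cN_0$. Write the terms $\cN$ as integrals of $\Omega$ with lower limits $\sigma_{k_\pm}$, as in (\ref{N}). By (\ref{end}) and (\ref{ak}), replacing $a_{k_\pm}$ by $a$ changes these integrals by $O(\eps/|\ln\delta|)$. Since $\partial_a\Omega$ is integrable, we obtain
\[
\tilde\nu_{j+1}-\tilde\nu_j=\Phi_j(a)/\eps+\Phi_j'Y_j-s_j\Psi_j+o(1).
\]
So $\tilde\nu_{j+1}=\nu_{j+1}+o(1)\bmod 2$. Lemma~\ref{l2}, with $\eta/2$ in place of $\eta$, now applies to window $j+1$ and gives the sign $s_{j+1}$. Combining (\ref{ak}), (\ref{jump}) and (\ref{Jeq}) at the exit, we get $\tilde Y_{j+1}=Y_{j+1}+o(1)$. This completes the induction.

Finally, $\hat Y_j=\tilde Y_j+O_\delta(\eps)$, and $\hat Y_j-Y_j$ does not depend on $\delta$. Let $\eps\to0$ and then $\delta\to0$.
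\end{proof}

Thus one number $Z_j$ determines both the outcome and the jump. For $\vec f\equiv0$ the jump reduces to the known logarithm of a sine \cite{Tim,CET,N86}. In that case (\ref{rec}) is the analogue of the return map for a figure-eight separatrix with equal loop areas, which was constructed in \cite{NST,NSTV} from formulas for the jump and for the phase change \cite{CS}.

\subsection{Probabilities of sequences of captures}
Arnold \cite{A63} defined the probability of capture through the measure of initial data. Anosov proposed to fix the initial point and use the measure of values of $\eps$ (see \cite{N17}). For one crossing of a figure-eight separatrix the two definitions agree \cite{NO}. We consider three settings.
\begin{itemize}
\item[(A)] The initial point has a fixed probability density on $\mathcal U$, and $\eps\to0$.
\item[(B)] As in (A), with a density that depends only on the action.
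\item[(C)] The initial point is fixed, $\eps$ is uniform on $(0,\eps_0)$, and $\eps_0\to0$.
\end{itemize}
The source of randomness is the fast winding of the point $(\theta_j)$ on a torus. This winding was used in \cite{NST,NSTV} to find stable periodic orbits.

We pass from (\ref{rec}) to exact solutions as follows. Suppose that the data $(a,\nu_1,\theta_1,\dots,\theta_{N-1})$ converge in law, and that in the limit all $Z_j\ne0$ almost surely. The set of data with $\min_j|Z_j|>\eta$ is open, the recursion is continuous on it, and its limit probability tends to $1$ as $\eta\to0$. By Theorem~\ref{t1} and the continuous mapping theorem, $(a,\hat s_j,\hat Y_j)_{j\le N}$ then converges in law to the result of applying (\ref{rec}) to the limit data. In the limit, $a$ is the initial value of $\cA$.

\medskip
\textbf{Case I: non-resonant deformation.}

\begin{theorem}\label{t2}
Assume that the following numbers are linearly independent over $\mathbb Q$:
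\begin{itemize}
\item in setting (A), $\Phi_0'(a),\dots,\Phi_{N-1}'(a)$, for almost every $a\in\Lambda$;
\item in setting (B), $\Phi_1'(a),\dots,\Phi_{N-1}'(a)$, for almost every $a\in\Lambda$;
\item in setting (C), the values of $\Phi_0,\dots,\Phi_{N-1}$ at the initial value of $\cA$.
\end{itemize}
Then the limit law of $(a,\hat s_j,\hat Y_j)_{j\le N}$ is given by the last three lines of (\ref{rec}), where $\nu_1,\dots,\nu_N$ are uniform on $\mathbb R/2\mathbb Z$ and independent of each other and of $a$. In particular, for any signs $s_1,\dots,s_N$,
\begin{equation}\label{prod}
\Pr(\hat s_1=s_1,\dots,\hat s_N=s_N)\to
\mathbf E\prod_{j=1}^N\Bigl(\frac12+\frac{s_{j-1}s_j}\pi\arcsin(\sin\pi r_j)\Bigr),
\end{equation}
where $\mathbf E$ is the average over $a$. For given $a$, the variables $\ln|Z_j|$ are independent, have mean zero, and
\begin{equation}\label{var}
\operatorname{Var}\ln|Z_j|=\pi^2\Bigl(\frac13-p_j(1-p_j)\Bigr),\qquad p_j=\frac12+\frac1\pi\arcsin(\sin\pi r_j).
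\end{equation}
\end{theorem}

\begin{proof}
The map $(\cA,\psi)\mapsto(J,\psi)$ is $O(\eps)$-close to the identity in $C^1$. So in settings (A) and (B) the density of $(a,\nu_0)$ converges in $L^1$ to that of $(\cA,\psi)$, and we may replace it by this fixed density.

In setting (A), let $m\ne0$ be an integer vector. The derivative of the $C^1$ function $m\cdot\Phi=\sum m_j\Phi_j$ is nonzero on an open set of full measure. On each component of this set take $m\cdot\Phi$ as the integration variable. The Riemann--Lebesgue lemma gives
\[
\iint g(a,\nu_0)\,e^{i\pi m\cdot\Phi(a)/\eps}\,da\,d\nu_0\to0\qquad\text{for every }g\in L^1 .
\]
So in the limit $\theta_0,\dots,\theta_{N-1}$ are uniform, and independent of each other and of $(a,\nu_0)$.

In setting (B), $\nu_1-\nu_0$ depends only on $a$ and $\eps$. Hence $\nu_1$ is uniform and independent of $a$. The same argument then applies to $(a,\nu_1)$ and $\theta_1,\dots,\theta_{N-1}$.

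In setting (C), $a=a^0+\eps a^1$ with constants $a^0,a^1$. So $\theta_j-\Phi_j(a^0)/\eps$ tends to a constant. The $\theta_j$ again become uniform and independent, because for $c\ne0$
\begin{equation}\label{anos}
\frac1{\eps_0}\int_0^{\eps_0}e^{ic/\eps}\,d\eps=\int_1^\infty e^{ic\xi/\eps_0}\,\frac{d\xi}{\xi^2}\to0 .
\end{equation}

By (\ref{rec}), $\nu_{j+1}$ is the sum of $\theta_j$ and a function of the earlier data. Hence in all three settings the limit variables $\nu_j$ are uniform and independent, and $Z_j\ne0$ almost surely. This proves the first assertion.

Since $\sin\pi r_j=-\cos\pi p_j$, we have $Z_j=-2(\cos\pi p_j+\cos\pi\nu_j)$. So $Z_j>0$ with probability $p_j$, which gives (\ref{prod}). Writing $Z_j$ as a product of two cosines, we get the Fourier series
\[
\ln|Z_j|=-2\sum_{m\ge1}\frac{(-1)^m}m\cos\pi mp_j\,\cos\pi m\nu_j .
\]
Now (\ref{var}) follows from Parseval's identity and the formula $\sum_{m\ge1}m^{-2}\cos2\pi mp=\pi^2(p^2-p+1/6)$, valid for $0\le p\le1$.
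\end{proof}

For $N=1$ the hypothesis always holds, because $\Phi_0>0$ and $\Phi_0'\ne0$. In the notation of \cite{BN}, $r_1=\rho_*/\Theta_*$, and $p_1$ coincides with the piecewise linear probability $P_{1,2}$ found there. In setting (B) the hypothesis always holds for $N=2$ as well. Formula (\ref{var}) shows that the internal angular momentum can increase the variance of the logarithmic part of the jump by a factor of up to four. The maximum is attained when the outcome is certain.

For every $N$ the hypothesis is generic in the following sense. The intervals $\tau_j(\Lambda)$ are disjoint. So we can choose smooth functions $\varrho_j\ge0$, $\varrho_j\not\equiv0$, $0\le j<N$, supported in $(\tau_j(a),\tau_{j+1}(a))$ for all $a\in\Lambda$. Add to the deformation a uniform dilation of the body that multiplies $\alpha$ and $\gamma$ by $1+\sum c_j\varrho_j(\tau)$, with small $c_j$. This leaves $S$ and $\tau_j$ unchanged and multiplies $\Omega$ by the same factor. So it adds to $\Phi_j'(a)$ the term $c_j\int\varrho_j\,\partial_a\Omega\,d\tau$, in which the integral is nonzero. For each $a$, the resonant vectors $(c_j)$ therefore lie in countably many hyperplanes. By Fubini's theorem, the hypotheses for (A) and (B) hold for almost every $(c_j)$. For a given initial point, the same argument with $\Phi_j$ in place of $\Phi_j'$ covers (C).

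\medskip
\textbf{Case II: periodic deformation.} Let $\alpha,\gamma,\vec f$ be $2\pi$-periodic in $\tau$, with two crossings per period for $a\in\Lambda$. Then $\Phi_{j+2}=\Phi_j$ for $j\ge1$, and the hypothesis of Theorem~\ref{t2} fails for $N\ge4$.

\begin{theorem}\label{t3}
Let the initial density depend only on the action. Take either of the following limits:
\begin{itemize}
\item[(i)] $\eps\to0$, assuming that $\Phi_1'/\Phi_2'$ is irrational for almost every $a\in\Lambda$;
\item[(ii)] $\eps_0\to0$, where $\eps$ is uniform on $(0,\eps_0)$ and independent of the initial point, with no assumption on $\Phi_1,\Phi_2$.
\end{itemize}
Then for every $N$ the limit law of $(a,\hat s_j,\hat Y_j)_{j\le N}$ is given by (\ref{rec}), where $\nu_1,\theta_1,\theta_2$ are uniform and independent of each other and of $a$, and $\theta_{j+2}=\theta_j$ for $j\ge1$.

Suppose in addition that $\vec f\equiv0$ and that $\alpha,\gamma$ are even in $\tau$. Put $\beta=\kappa_1\Phi_1'(a)\ne0$. Then in the limit $\Pr(s_2=s_0\mid a)=1/2$, whereas
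\begin{equation}\label{echo}
\Pr(s_4=s_0\mid a)=\frac12+\frac{8\beta}{\pi^2(1+\pi^2\beta^2)}\sum_{m=1,3,5,\dots}\frac{\coth(\pi^2m\beta/2)}{m^3}>\frac12 .
\end{equation}
\end{theorem}

\begin{proof}
As in setting (B), we may assume that $(a,\nu_1)$ has a fixed density, uniform in $\nu_1$. In case (i), the limit law of $(\theta_1,\theta_2)$ is found as in Theorem~\ref{t2}. For case (ii), recall that $\Phi_1,\Phi_2>0$ and $\Phi_1'\Phi_2'<0$. So $\Phi_1/\Phi_2$ is strictly monotone, and it is irrational for all but countably many $a$. The same limit law then follows from (\ref{anos}) and dominated convergence.

We must check that in the limit $Z_j\ne0$ almost surely. Fix $a$ and consider the state
\[
(\nu_j,\ \theta_1+\Phi_1'Y_{j-1},\ \theta_2+\Phi_2'Y_{j-1},\ s_{j-1})\in(\mathbb R/2\mathbb Z)^3\times\{\pm1\}.
\]
A step of (\ref{rec}) is a composition of two maps. The first keeps $\nu_j$ fixed, and permutes and translates the two $2$-tori formed by the other coordinates. The second shifts $\nu_j$ by a function of the other coordinates. Both are defined almost everywhere and preserve the uniform measure. The law of the first state is absolutely continuous with respect to this measure, hence so is the law of every state. Thus $Z_j\ne0$ almost surely, and the first assertion is proved.

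As before, $\nu_1,\nu_2,\nu_3$ are uniform and independent. Under the additional assumptions, $Z_j=-2\cos\pi\nu_j$ and $\tau_2=2\pi-\tau_1$, so $\kappa_1=-\kappa_2=\kappa_3$. Put $\chi(\nu)=\sgn\cos\pi\nu$ and $\ell(\nu)=\ln|2\cos\pi\nu|$. Then $s_0s_2=\chi(\nu_1)\chi(\nu_2)$ has mean zero. Further, $s_0s_4=\prod_{j=1}^4\chi(\nu_j)$. Eliminating $\theta_3=\theta_1$ from (\ref{rec}), we get
\[
\nu_4=\nu_2+\nu_3-\nu_1+\beta\bigl(\ell(\nu_2)-\ell(\nu_3)\bigr).
\]
The Fourier coefficients of $\chi$ are $\pm2/(\pi m)$ for odd $m$, and vanish for even $m$. Averaging over $\nu_1$ gives the convolution of $\chi$ with itself, whose Fourier series converges absolutely. Averaging this series over $\nu_2$ and $\nu_3$, we obtain
\[
\mathbf E(s_0s_4\mid a)=\sum_{m\in2\mathbb Z+1}\frac{4|b_m|^2}{\pi^2m^2},\qquad
b_m=\int_{-1/2}^{1/2}(2\cos\pi\nu)^{i\pi m\beta}\cos\pi m\nu\,d\nu .
\]
Cauchy's beta integral gives
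\[
b_m=\frac{\Gamma(1+w)}{\Gamma\bigl(1+\frac{w+m}2\bigr)\Gamma\bigl(1+\frac{w-m}2\bigr)},\qquad w=i\pi m\beta .
\]
By the reflection formula for $\Gamma$, for odd $m$,
\[
|b_m|^2=\frac{2\beta\coth(\pi^2m\beta/2)}{m(1+\pi^2\beta^2)} .
\]
Since $\Pr(s_4=s_0\mid a)=\frac12+\frac12\mathbf E(s_0s_4\mid a)$, this proves (\ref{echo}).
\end{proof}

Multiplying the one-crossing probabilities would give $1/2$ in place of (\ref{echo}), whose value tends to $2/3$ as $\beta\to0$. By case (ii), for every even periodic deformation of the kind considered, with $\vec f\equiv0$, we have
\[
\limsup_{\eps\to0}\Pr(\hat s_4=s_0)>\frac12
\]
in setting (B). So for these deformations the crossings are never asymptotically independent.

\section*{Conclusion}
Any finite sequence of overturns of a slowly deforming body is governed asymptotically by the recursion (\ref{rec}). For generic deformations and a given initial action, the successive domains form a Markov chain whose transition probabilities are those of a single crossing. For periodic deformations the crossings can be correlated, and (\ref{echo}) measures this effect. The number of crossings is fixed in our limit. We have not estimated the rate of convergence, and diffusion of the adiabatic invariant over a number of crossings of order $\eps^{-2}$ remains outside these results.

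\end{document}
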